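\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\CA}{\mathcal A}
\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\bary}{\operatorname{bar}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\iso}{\overset{\sim}{\lra}}
\newcommand{\tint}{{\textstyle\int}}
\newenvironment{stmt}[1]{\textbf{#1.}\ \itshape}{\par}

\begin{document}

\title{Barycenters, deformations and Lie algebra homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}\label{pose}
Throughout, $k$ is a field of characteristic $0$. Fix a smooth proper
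$k$-scheme $X$, an algebraic $k$-group $G$ and a $G$-torsor $P$ on $X$.
These data give three deformation problems. Each has a coherent sheaf $\CA$
of infinitesimal automorphisms, which is a sheaf of $k$-Lie algebras.

\smallskip
{\bf Problem 1.} Deform $X$ flatly. Here $\CA=\CT_X$.

{\bf Problem 2.} Deform $X$ and $P$ together. Here $\CA(U)$ consists of the
$G$-invariant vector fields on $P|_U$.

{\bf Problem 3.} Deform $P$ and keep $X$. Here $\CA(U)$ consists of the
vertical $G$-invariant vector fields on $P|_U$.
\smallskip

Choose one of the problems and assume from now on that $H^0(X,\CA)=0$. By the
classical theory \cite{sch} there is a universal formal deformation. Its base
ring $R$ is complete, local and noetherian, with maximal ideal $\fm$ and
residue field $k$, and its Kodaira--Spencer map
$$
\kappa^1:\ T=(\fm/\fm^2)^*\lra H^1(X,\CA)
$$
is bijective. Put $R_n=R/\fm^{n+1}$, and let $R^*=\bigcup_n R_n^*$ be the
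continuous dual of $R$.

Hinich and Schechtman \cite{hs} showed how to recover $R$ from $\CA$ when $R$
is smooth. The purpose of this note is to give a short and elementary proof of
their theorem.

\subsection{}
The statement involves two constructions, recalled in \ref{standard} and
\ref{thom}. The first is the Thom--Sullivan dg Lie algebra
$L=R\Gamma^{Lie}(X,\CA)$ of a finite affine covering of $X$. The second is
Quillen's standard complex $C(L)$, which has an increasing filtration $F_nC(L)$
with quotients $S^n(L[1])\cong\Lambda^n(L)[n]$. One writes
$$
H_0^{Lie}(L)=H^0(C(L)),\qquad F_nH_0^{Lie}(L)=H^0(F_nC(L)).
$$

\subsection{}
The following is \cite{hs}, Theorems 1.3.1 and 8.3.

\subsubsection{}\label{main}
\begin{stmt}{Theorem}
Suppose that $R$ is a formal power series ring over $k$. There are canonical
isomorphisms
$$
\kappa:R^*\iso H_0^{Lie}(L),\qquad
\kappa^{\leq n}:(R/\fm^{n+1})^*\iso F_nH_0^{Lie}(L)\quad(n\geq0),
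$$
compatible with one another. On the graded quotients they give isomorphisms
$$
S^n(T)\cong(\fm^n/\fm^{n+1})^*\iso H^n(\Lambda^nL)\cong S^nH^1(X,\CA),
$$
and these are equal to $(-1)^nS^n(\kappa^1)$.
\end{stmt}

\subsection{}
We define $\kappa$ by a formula. Let $(g_{ij})$ be a gluing cocycle of the
universal deformation. On the simplex $(i_0,\dots,i_p)$ of the covering, with
coordinates $t_0,\dots,t_p$, set
\begin{equation}\label{three}
\sum_{r=0}^p t_r\log(h^{-1}g_{i_0i_r})=0,\qquad
\omega=h^{-1}dh,\qquad
\kappa(\lambda)=[\lambda(e^{\omega})].
\end{equation}
The first equation has a unique solution $h$, the {\bf barycenter} of the
$g_{i_0i_r}$. Uniqueness makes the forms $\omega$ on the various simplices
agree, so they constitute a Maurer--Cartan element of $L$. Its exponential is
therefore a cycle of $C(L)$. The leading term $\omega^n/n!$ gives the map on
graded quotients, and the five lemma finishes the argument. Since $\omega$
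commutes strictly with refinement of coverings, canonicity needs no homotopies.

Section \ref{exps} treats the last formula of (\ref{three}), and Section
\ref{barys} the first two. The theorem is proved in Section \ref{univ}. Apart
from the facts in \ref{pose} we use only the infinitesimal lifting property,
the standard formulas for exponentials in an enveloping algebra, the K\"unneth
formula over a field, and the Poincar\'e lemma for polynomial $1$-forms.

Section \ref{sing} is a complement which is not needed for Theorem \ref{main}.
It shows by a dimension count that the same $\kappa$ is bijective when $R$ is
singular. That the theorem extends to this case is due to Hinich \cite{h}.

\subsection{}
Two algebraic routes to the theorem are known to us. The proof in \cite{hs}
works in families. It uses dg Lie algebroids and their twisted enveloping
algebras, a connecting morphism, differential operators on formal schemes, and
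exactness, flatness and base change for the Thom--Sullivan functor. The second
route goes through the descent theorem for Deligne groupoids \cite{h}; for
other proofs and variants see \cite{fmm}, \cite{fim}, \cite{ba}, \cite{m}.
There one identifies deformations with Maurer--Cartan elements of $L$ modulo
gauge equivalence, and then shows that the dual of $H_0^{Lie}(L)$ prorepresents
the latter functor. The proof below uses none of this. It needs no gauge
equivalence or obstruction theory, and of the simplicial de Rham theorem it
needs only the easy Lemma \ref{low}.

\subsection{}
The ingredients are not new. The closest argument is the analytic one of Ran
\cite{r}, \S4, for complex manifolds; see also Goldman--Millson \cite{gm} and,
for higher Kodaira--Spencer classes, Esnault--Viehweg \cite{ev}. Ran chooses a
$C^\infty$ trivialization $h$, forms $h^{-1}\bar\partial h$ and exponentiates
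it to a cycle. The link between Maurer--Cartan elements and the standard
complex goes back to Quillen \cite{q}, App.~B. The induction in \ref{graded}
is the one used in \cite{hs}, 7.5.

Barycenters in Lie groups are taken from Buser--Karcher \cite{bk}, 8.1.
The idea that averaging with polynomial weights in a unipotent group can
replace $C^\infty$ sections belongs to Yekutieli \cite{y}, who introduced it
for deformation quantization. Related uses of Thom--Whitney resolutions appear
in \cite{clm} and \cite{fe}. What this note adds is the observation that the
barycenter reduces Theorem \ref{main}, with its canonicity, to the
formulas~(\ref{three}).

\section{Standard complexes and exponentials}\label{exps}

\subsection{Preliminaries}\label{standard}
Tensor products are over $k$. The letter $A$ denotes a local artinian
$k$-algebra with maximal ideal $\fm_A$ and residue field $k$, and all
operations are extended $A$-linearly. In this Section $L$ is any dg Lie
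algebra over $k$. A {\em Maurer--Cartan element} over $A$ is an
$\omega\in L^1\otimes\fm_A$ such that $d\omega+\frac12[\omega,\omega]=0$.

The standard complex is the symmetric coalgebra $C(L)=S(L[1])$, filtered by
$F_nC(L)=\bigoplus_{j\leq n}S^j(L[1])$. Its differential $D$ is the
coderivation determined by the differential of $L[1]$ and the bracket.
Elements $x_1,\dots,x_n\in L^1$ have degree $0$ in $C(L)$, and with the signs
of \cite{hs}, 2.2,
\begin{equation}\label{D}
D(x_1\cdots x_n)=-\sum_r dx_r\prod_{l\neq r}x_l
-\sum_{r<s}[x_r,x_s]\prod_{l\neq r,s}x_l .
\end{equation}
For $\omega\in L^1\otimes\fm_A$ put
$e^\omega=\sum_j\omega^j/j!\in C(L)^0\otimes A$. The sum is finite, and
(\ref{D}) gives
\begin{equation}\label{cycle}
D(e^\omega)=-\bigl(d\omega+\tfrac12[\omega,\omega]\bigr)\,e^\omega .
\end{equation}

\subsection{Symbols}\label{symbols}
Suppose that $H^j(L)=0$ for $j\leq0$. In characteristic $0$ the K\"unneth
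formula gives $H(S^n(L[1]))=S^n(H(L)[1])$. This vanishes in negative degrees
and equals $S^nH^1(L)$ in degree $0$. Hence for $n\geq1$ the sequence
\begin{equation}\label{exact}
0\lra F_{n-1}H_0^{Lie}(L)\lra F_nH_0^{Lie}(L)\lra S^nH^1(L)
\end{equation}
is exact. Also $F_0H_0^{Lie}(L)=k$.

Let $R$ be as in \ref{pose}. Identify $S^n(T)$ with the dual of
$S^n(\fm/\fm^2)$ by letting tangent vectors differentiate polynomials. If
$(f_a)$ and $(v_a)$ are dual bases of $\fm/\fm^2$ and $T$, then
$\langle v^\alpha,f^\beta\rangle=\alpha!\,\delta_{\alpha\beta}$ in multi-index
notation. The surjection $S^n(\fm/\fm^2)\to\fm^n/\fm^{n+1}$ has as its dual
the injection
$$
\iota:(\fm^n/\fm^{n+1})^*\lra S^n(T),\qquad
\iota(\lambda)=\sum_{|\alpha|=n}\lambda(f^\alpha)\,\frac{v^\alpha}{\alpha!}\,.
$$
It is bijective when $R$ is a power series ring.

\subsection{The maps $\kappa^{\leq n}$}\label{kappa}
Keep the assumption of \ref{symbols}. Let $\omega_n$, $n\geq0$, be
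Maurer--Cartan elements over the rings $R_n$, compatible under reduction.
Since $\omega_n^{n+1}=0$, formula (\ref{cycle}) shows that $e^{\omega_n}$ is a
cycle of $F_nC(L)\otimes R_n$. Define
$$
\kappa^{\leq n}:R_n^*\lra F_nH_0^{Lie}(L),\qquad
\kappa^{\leq n}(\lambda)=\bigl[(1\otimes\lambda)(e^{\omega_n})\bigr].
$$
As $d\omega_1=0$, we also have the map $\theta:T\to H^1(L)$,
$\theta(v)=[(1\otimes v)(\omega_1)]$.

\subsubsection{}\label{graded}
\begin{stmt}{Proposition}
For $n\geq1$ the diagram
$$
\begin{array}{ccccccccc}
0&\to&R_{n-1}^*&\to&R_n^*&\to&(\fm^n/\fm^{n+1})^*&\to&0\\[3pt]
&&\big\downarrow{\scriptstyle\kappa^{\leq n-1}}&&
\big\downarrow{\scriptstyle\kappa^{\leq n}}&&
\big\downarrow{\scriptstyle S^n(\theta)\circ\iota}&&\\[3pt]
0&\to&F_{n-1}H_0^{Lie}(L)&\to&F_nH_0^{Lie}(L)&\to&S^nH^1(L)&&
\end{array}
$$
commutes. If $\theta$ is bijective, then all $\kappa^{\leq n}$ are injective.
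If in addition $R$ is a power series ring, then they are bijective.
\end{stmt}

\begin{proof}
The left square commutes because $\omega_n$ reduces to $\omega_{n-1}$. Write
$\omega_1=\sum_a x_a\otimes f_a$, so that $\theta(v_a)=[x_a]$. Since
$\fm^{n+1}$ vanishes in $R_n$, the component of $e^{\omega_n}$ in
$S^n(L[1])\otimes R_n$ is
$$
\frac{\omega_n^n}{n!}=\sum_{|\alpha|=n}\frac{x^\alpha}{\alpha!}\otimes f^\alpha .
$$
Comparing with the formula for $\iota$, we see that the right square commutes.
The rows are exact and $\kappa^{\leq0}=\id_k$, so the other claims follow by
induction on $n$ from the five lemma. (When the right vertical arrow is
bijective, the last arrow of the bottom row is automatically surjective.)
\end{proof}

\section{Thom--Sullivan algebra and barycenters}\label{barys}

\subsection{Forms on simplices}\label{thom}
Let
$$
\Omega_p=k[t_0,\dots,t_p,dt_0,\dots,dt_p]\big/
\bigl(\textstyle\sum t_r-1,\ \sum dt_r\bigr)
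$$
be the dg algebra of polynomial forms on the $p$-simplex. The value of a
function $f$ at the vertex $t_r=1$ is written $f(r)$. Put $[p]=\{0,\dots,p\}$.
A non-decreasing map $u:[q]\to[p]$ induces $u^*:\Omega_p\to\Omega_q$, with
$u^*t_r=\sum_{u(s)=r}t_s$.

Let $\CU=(U_i)_{i\in I}$ be a finite family of affine open sets covering $X$;
repetitions are allowed. A {\em simplex} is any map $\sigma:[p]\to I$, and
$U_\sigma=\bigcap_rU_{\sigma(r)}$. By definition (\cite{hs}, 5.2, 5.3), an
element of degree $j$ of $L=L_\CU=R\Gamma^{Lie}(X,\CA)$ is a family
$$
x_\sigma\in\Omega_p^j\otimes\CA(U_\sigma)\quad\text{such that}\quad
u^*x_\sigma=x_{\sigma u}|_{U_\sigma}\ \text{ for all }\sigma,u .
$$
The differential and the bracket are computed on each simplex separately.

A {\em refinement} is a covering $\CV=(V_j)_{j\in J}$ of the same kind together
with a map $\rho:J\to I$ such that $V_j\subset U_{\rho(j)}$. It induces a
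morphism $\rho^*:L_\CU\to L_\CV$, namely
$(\rho^*x)_\sigma=x_{\rho\sigma}|_{V_\sigma}$.

For $x\in L^1$ let $(\tint x)_{ij}\in\CA(U_i\cap U_j)$ be the integral of
$x_{(i,j)}$ from vertex $0$ to vertex~$1$.

\subsubsection{}\label{low}
\begin{stmt}{Lemma}
One has $H^0(L)=H^0(X,\CA)$, and $\tint$ induces an injection of $H^1(L)$ into
$\check H^1(\CU,\CA)=H^1(X,\CA)$.
\end{stmt}

\begin{proof}
A closed element of $L^0$ is constant on each simplex, so it is a family of
sections over the $U_i$ which agree on the overlaps.

Let $x\in L^1$ be closed. By the Poincar\'e lemma $x_\sigma=df_\sigma$, with
$f_\sigma$ unique up to a constant. Restriction to the edges gives
\begin{equation}\label{edges}
f_\sigma(s)-f_\sigma(r)=(\tint x)_{\sigma(r)\sigma(s)}|_{U_\sigma}
\qquad(r\leq s).
\end{equation}
For $p=2$ this shows that $\tint x$ is a \v Cech cocycle. If $x=dy$, then
$(\tint x)_{ij}=y_{(j)}-y_{(i)}$ is a coboundary. Conversely, suppose that
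$(\tint x)_{ij}=a_j-a_i$. Normalize $f_\sigma$ by $f_\sigma(0)=a_{\sigma(0)}$.
By (\ref{edges}), $f_\sigma(r)=a_{\sigma(r)}$ for all $r$. Thus $u^*f_\sigma$
and $f_{\sigma u}|_{U_\sigma}$ have the same differential and the same value at
vertex $0$, so they are equal. Hence $f\in L^0$ and $x=df$.
\end{proof}

\subsection{Barycenters}\label{groups}
Let $\fg$ be a Lie algebra over $k$, with enveloping algebra $U(\fg)$. We
compute in the associative dg algebra $\Omega_p\otimes U(\fg)\otimes A$. Put
$$
\fn_n=\Omega_p^0\otimes\fg\otimes\fm_A^n\quad(n\geq1),\qquad
N_p(\fg)=\exp(\fn_1).
$$
By the Campbell--Hausdorff formula $N_p(\fg)$ is a group. It contains the group
of constants $N_0(\fg)=\exp(\fg\otimes\fm_A)$. For $h=\exp z\in N_p(\fg)$ the
usual formula for the derivative of the exponential reads
\begin{equation}\label{dlog}
h^{-1}dh=\sum_{j\geq0}\frac{(-\ad z)^j}{(j+1)!}\,(dz)\
\in\ \Omega_p^1\otimes\fg\otimes\fm_A .
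\end{equation}
This is a Maurer--Cartan element, because $d(h^{-1}dh)=-(h^{-1}dh)^2$. It does
not change when $h$ is multiplied on the left by a constant.

\subsubsection{}\label{bary}
\begin{stmt}{Lemma}
{\rm (Cf.\ \cite{bk}, \cite{y}.)}
For $g_0,\dots,g_p\in N_0(\fg)$ there is a unique element
$h=\bary(g_0,\dots,g_p)$ of $N_p(\fg)$ such that
$$
\Phi(h):=\sum_{r=0}^pt_r\log(h^{-1}g_r)=0 .
$$
It satisfies $\log h\equiv\sum_rt_r\log g_r\pmod{\fn_2}$.
\end{stmt}

\begin{proof}
For $z\in\fn_n$ and $a\in N_p(\fg)$ the Campbell--Hausdorff formula gives
$\log(\exp(-z)\,a)\equiv\log a-z\pmod{\fn_{n+1}}$. As $\sum t_r=1$, we get
\begin{equation}\label{newton}
\Phi(h\exp z)\equiv\Phi(h)-z\pmod{\fn_{n+1}} .
\end{equation}
So if $\Phi(h)\in\fn_n$, then $\Phi(h\exp\Phi(h))\in\fn_{n+1}$. Starting from
$h=1$, we reach a solution in finitely many steps. If $h$ and $h\exp z$ are both
solutions, then by (\ref{newton}) $z\in\fn_n$ implies $z\in\fn_{n+1}$, so
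$z=0$. The last claim is (\ref{newton}) for $h=1$ and $n=1$.
\end{proof}

\subsubsection{}\label{natural}
By uniqueness, barycenters commute with homomorphisms of $\fg$ and of $A$. For
$c\in N_0(\fg)$ and $u:[q]\to[p]$ one also has
\begin{align}
\bary(cg_0,\dots,cg_p)&=c\cdot\bary(g_0,\dots,g_p),\label{left}\\
\bary(g_{u(0)},\dots,g_{u(q)})&=u^*\bary(g_0,\dots,g_p),\label{simp}
\end{align}
since in each case the right side solves the equation which defines the left.

\subsection{From cocycles to Maurer--Cartan elements}
A {\em cocycle} over $A$ is a family $g_{ij}\in N_0(\CA(U_i\cap U_j))$,
$i,j\in I$, such that $g_{ij}g_{jl}=g_{il}$ on $U_i\cap U_j\cap U_l$. In
particular $g_{ii}=1$. For a simplex $\sigma=(i_0,\dots,i_p)$ put
$$
h_\sigma=\bary(g_{i_0i_0},\dots,g_{i_0i_p})\in N_p(\CA(U_\sigma)),\qquad
\omega(g)_\sigma=h_\sigma^{-1}dh_\sigma .
$$

\subsubsection{}\label{omega}
\begin{stmt}{Proposition}
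The family $\omega(g)$ is a Maurer--Cartan element of $L$ over $A$, and
$\tint\omega(g)\equiv\log g\pmod{\fm_A^2}$. The map $g\mapsto\omega(g)$
commutes with homomorphisms of $A$ and with refinements.
\end{stmt}

\begin{proof}
By (\ref{simp}), the cocycle identity and (\ref{left}), we have on $U_\sigma$
$$
u^*h_\sigma=\bary(g_{i_0i_{u(0)}},\dots,g_{i_0i_{u(q)}})
=g_{i_0i_{u(0)}}\,h_{\sigma u}.
$$
The first factor on the right is constant, so
$u^*\omega(g)_\sigma=\omega(g)_{\sigma u}|_{U_\sigma}$. As $\fm_A$ is finite
dimensional, this says that $\omega(g)\in L^1\otimes\fm_A$. The Maurer--Cartan
equation holds on each simplex by \ref{groups}. Lemma \ref{bary} and
(\ref{dlog}) give $\omega(g)_{(i,j)}\equiv dt_1\otimes\log g_{ij}$ modulo
$\fm_A^2$, which is the required congruence. The last claim follows
from~\ref{natural}.
\end{proof}

\section{Universal deformations}\label{univ}

\subsection{Gluing cocycles}\label{glue}
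We recall the classical description of deformations by cocycles
(cf.\ \cite{sga}, Exp.~III). Isomorphisms will act on functions: those of $X$ in
Problem~1, and those of $P$ in Problems 2 and 3. Let $U\subset X$ be an affine
open set.

(a) {\em Every deformation over $A$ is trivial over $U$.} For the scheme this
is the lifting property of the smooth morphism $U\to\Spec k$. For the torsor it
is the lifting property of the space of isomorphisms between two $G$-torsors on
$U\times\Spec A$, which is smooth over $U\times\Spec A$ because $G$ is smooth.

(b) {\em The trivial deformation over $U$ has the automorphism group
$\exp(\CA(U)\otimes\fm_A)$.} Indeed, $\exp$ and $\log$ exchange the $A$-linear
derivations which vanish modulo $\fm_A$ and the $A$-linear automorphisms which
are the identity modulo $\fm_A$. They respect $G$-invariance and
$\CO_X$-linearity.

Given a deformation over $A$, choose for each $i$ an isomorphism $\phi_i$ from
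the functions of the trivial deformation over $U_i$ to those of the given one.
Then $g_{ij}=\phi_i^{-1}\phi_j$ is a cocycle. Conversely, every cocycle defines
a deformation by gluing.

As in \cite{hs}, the Kodaira--Spencer class of $v\in(\fm_A/\fm_A^2)^*$ is the
class of $(\gamma_j-\gamma_i)$, where $\gamma_i$ lifts the derivation
$v:A\to k$ to the deformation over $U_i$. We may take
$\gamma_i=(1\otimes v)\circ\phi_i^{-1}$. Then
$\gamma_j=(1\otimes v)\circ g_{ij}^{-1}\phi_i^{-1}$, and therefore
\begin{equation}\label{ks}
\kappa^1(v)=-\bigl[(1\otimes v)(\log g)\bigr].
\end{equation}

\subsection{Proof of Theorem \ref{main}}

\subsubsection{The isomorphisms}\label{isos}
Trivialize the universal deformation over each $U_i$ and each $R_n$. This can
be done compatibly in $n$, since by (b) automorphisms of the trivial
deformation lift from $R_n$ to $R_{n+1}$. Call this system of trivializations
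$\phi$. It gives compatible cocycles over the rings $R_n$, and Proposition
\ref{omega} turns them into compatible Maurer--Cartan elements $\omega_n$.

By Lemma \ref{low}, $H^j(L)=0$ for $j\leq0$. So \ref{kappa} provides maps
$\kappa^{\leq n}$ and $\theta$. By Proposition \ref{omega} and (\ref{ks}), the
composition
$$
T\overset{\theta}{\lra}H^1(L)\overset{\int}{\lra}H^1(X,\CA)
$$
is $-\kappa^1$, which is bijective. The second map is injective, so both maps
are bijective. We identify $H^1(L)$ with $H^1(X,\CA)$ by integration, as is
done in \cite{hs}; then $\theta=-\kappa^1$.

Now let $R$ be a power series ring. Proposition \ref{graded} says that the
$\kappa^{\leq n}$ are compatible isomorphisms and that they induce
$S^n(\theta)=(-1)^nS^n(\kappa^1)$ on the graded quotients. Cohomology commutes
with increasing unions, so their limit is an isomorphism
$\kappa:R^*\iso H_0^{Lie}(L)$.

\subsubsection{Independence of choices}\label{canon}
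Fix $n$ and write $\kappa_{\CU,\phi}$ for $\kappa^{\leq n}$. For a refinement
$(\CV,\rho)$ of $\CU$, Proposition \ref{omega} gives
\begin{equation}\label{refine}
\rho^*\circ\kappa_{\CU,\phi}=\kappa_{\CV,\rho^*\phi}.
\end{equation}
In particular every refinement induces a bijection on $F_nH_0^{Lie}$.

Let $\phi'$ be a second system of trivializations on $\CU$. Let $\CW$ be the
covering indexed by $I\sqcup I$ in which each $U_i$ is listed twice, with the
trivializations $\psi=(\phi,\phi')$. The two inclusions
$\rho_1,\rho_2:I\to I\sqcup I$ and the projection $\pi:I\sqcup I\to I$ are
refinement maps, and $\rho_1^*\pi^*=\rho_2^*\pi^*=\id$. Since $\pi^*$ is
bijective on $F_nH_0^{Lie}$, we have $\rho_1^*=\rho_2^*$ there. Hence
$$
\kappa_{\CU,\phi}=\rho_1^*\circ\kappa_{\CW,\psi}
=\rho_2^*\circ\kappa_{\CW,\psi}=\kappa_{\CU,\phi'} .
$$
So the map does not depend on $\phi$. The homology spaces for different
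coverings are identified through common refinements, and (\ref{refine}) now
says that the map does not depend on $\CU$ either. Theorem \ref{main} is
proved.\qed

\subsection{The ring structure}\label{ring}
By \ref{symbols}, $C(L)$ has no cohomology in negative degrees, so its
comultiplication $\Delta$ makes $H_0^{Lie}(L)$ a coalgebra. The identity
$\Delta(e^\omega)=e^\omega\otimes_A e^\omega$ says that $\kappa$ is a morphism
of coalgebras. Its transpose is thus an isomorphism of {\em algebras}
$H_0^{Lie}(L)^*\iso R$.

\section{The singular case}\label{sing}

\subsection{}\label{general}
\begin{stmt}{Theorem}
{\rm (Cf.\ \cite{h}, 5.2.)}
The maps $\kappa^{\leq n}$ and $\kappa$ are canonical isomorphisms whether or
not $R$ is smooth.
\end{stmt}

The construction in \ref{isos} and the bijectivity of $\theta$ did not use
smoothness. So $\kappa^{\leq n}$ is injective by Proposition \ref{graded}, and
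it is enough to prove that
\begin{equation}\label{bound}
\dim F_nH_0^{Lie}(L)\leq\dim R_n .
\end{equation}
After that, \ref{canon} and \ref{ring} apply without change. We use two
standard tools: holonomy (cf.\ \cite{h}, 2.2.2, and \cite{fmm}) and a Kuranishi
slice (cf.\ \cite{gm}).

\subsection{}\label{holonomy}
\begin{stmt}{Lemma}
For every Maurer--Cartan element $\tau$ of $L$ over $A$ there is a cocycle $g$
over $A$ with $\log g\equiv\tint\tau\pmod{\fm_A^2}$.
\end{stmt}

\begin{proof}
We first solve $h^{-1}dh=\tau_\sigma$ in $N_p(\CA(U_\sigma))$. Suppose that
$\eta=\tau_\sigma-h^{-1}dh$ vanishes modulo $\fm_A^n$; this holds for $h=1$ and
$n=1$. Subtracting the two Maurer--Cartan equations gives $d\eta\equiv0$ modulo
$\fm_A^{n+1}$. Hence $\eta\equiv dz$ modulo $\fm_A^{n+1}$ for some $z\in\fn_n$,
and $h\exp z$ is a solution modulo $\fm_A^{n+1}$. By induction a solution
$h_\sigma$ exists. Two solutions $h,h'$ satisfy $d(h'h^{-1})=0$, so they differ
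by a constant left factor.

Put $g_{ij}=h_{(i,j)}(0)^{-1}h_{(i,j)}(1)$; this does not depend on the
solution chosen. Restricting $h_\sigma$ to the edges of a $2$-simplex, we get
$h_\sigma(r)^{-1}h_\sigma(s)=g_{\sigma(r)\sigma(s)}|_{U_\sigma}$ for $r<s$. So
$g$ is a cocycle. Modulo $\fm_A^2$ we have $\tau_\sigma\equiv d\log h_\sigma$,
which gives the congruence.
\end{proof}

\subsection{Proof of (\ref{bound})}
Choose a complement $K$ to $dL^0$ in $L^1$. Then
$L'=K\oplus L^2\oplus L^3\oplus\cdots$ is a dg Lie subalgebra of $L$. Since
$H^0(L)=0$, the inclusion is a quasi-isomorphism. By the K\"unneth formula and
induction on $n$, so is $F_nC(L')\to F_nC(L)$. The complex $C(L')$ lies in
degrees $\geq0$, and $C(L')^0=S(K)$. Hence
$$
F_nH_0^{Lie}(L)\cong Z:=\{z\in S^{\leq n}(K)\mid Dz=0\}.
$$
This space is finite dimensional by (\ref{exact}). It is a subcoalgebra of
$S(K)$. Indeed, for $z\in Z$ the elements $(D\otimes1)\Delta z$ and
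$(1\otimes D)\Delta z$ have sum $\Delta Dz=0$ and different bidegrees, so both
vanish.

Thus $B=Z^*$ is a finite dimensional commutative algebra. The functionals
vanishing at $1\in Z$ form an ideal $\fm_B$ of codimension one, and
$\fm_B^{n+1}=0$ because $Z\subset S^{\leq n}(K)$. A tangent vector
$x\in(\fm_B/\fm_B^2)^*$ is the same as a primitive element of $Z$, so it is a
closed element of $K$.

Let $E\in Z\otimes B$ correspond to $\id_Z$, and let $E_j\in S^j(K)\otimes B$
be its components. Then $\tau:=E_1$ lies in $K\otimes\fm_B$, and
$(1\otimes x)(\tau)=x$ for every tangent vector $x$. By the definition of the
product in $B$ we have $\Delta E=E\otimes_BE$. Taking the component in
$K\otimes K\otimes B$ and multiplying, we get $2E_2=\tau^2$. By (\ref{D}), the
component of the equation $DE=0$ in $S^1(L'[1])\otimes B$ is therefore the
Maurer--Cartan equation for $\tau$.

Lemma \ref{holonomy} now gives a cocycle $g$, hence a deformation over $B$. It
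is induced from the universal one by a homomorphism $f:R_n\to B$. Applying
(\ref{ks}) to this deformation, we find for a tangent vector $x$ of $B$
$$
\kappa^1(x\circ f)=-\bigl[(1\otimes x)(\log g)\bigr]=-[\tint x].
$$
If $x\neq0$, the right side is non-zero by Lemma \ref{low}, because
$K\cap dL^0=0$. So $\fm\to\fm_B/\fm_B^2$ is surjective, and hence $f$ is
surjective. Thus $\dim Z=\dim B\leq\dim R_n$, which proves (\ref{bound}) and
Theorem \ref{general}.\qed

\begin{thebibliography}{SGA1}

\bibitem[Ba]{ba} R.~Bandiera, {\em Descent of Deligne--Getzler
$\infty$-groupoids}, arXiv:1705.02880.

\bibitem[BK]{bk} P.~Buser, H.~Karcher, {\em Gromov's almost flat manifolds},
Ast\'erisque {\bf 81} (1981).

\bibitem[CLM]{clm} K.~Chan, N.~C.~Leung, Z.~N.~Ma, {\em Geometry of the
Maurer--Cartan equation near degenerate Calabi--Yau varieties},
arXiv:1902.11174.

\bibitem[EV]{ev} H.~Esnault, E.~Viehweg, {\em Higher Kodaira--Spencer classes},
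Math. Ann. {\bf 299} (1994), 491--527.

\bibitem[Fe]{fe} S.~Felten, {\em Log smooth deformation theory via Gerstenhaber
algebras}, arXiv:2001.02995.

\bibitem[FIM]{fim} D.~Fiorenza, D.~Iacono, E.~Martinengo, {\em Differential
graded Lie algebras controlling infinitesimal deformations of coherent
sheaves}, arXiv:0904.1301.

\bibitem[FMM]{fmm} D.~Fiorenza, M.~Manetti, E.~Martinengo,
{\em Semicosimplicial DGLAs in deformation theory}, arXiv:0803.0399.

\bibitem[GM]{gm} W.~Goldman, J.~Millson, {\em The homotopy invariance of the
Kuranishi space}, Illinois J. Math. {\bf 34} (1990), 337--367.

\bibitem[H]{h} V.~Hinich, {\em Descent of Deligne groupoids}, Internat. Math.
Res. Notices (1997), no.~5, 223--239; arXiv:alg-geom/9606010.

\bibitem[HS]{hs} V.~Hinich, V.~Schechtman, {\em Deformation theory and Lie
algebra homology}, arXiv:alg-geom/9405013; Algebra Colloq. {\bf 4} (1997).
Numbers refer to the text of May 1994.

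\bibitem[M]{m} M.~Manetti, {\em Lie methods in deformation theory}, Springer,
2022.

\bibitem[Q]{q} D.~Quillen, {\em Rational homotopy theory}, Ann. of Math.
{\bf 90} (1969), 205--295.

\bibitem[R]{r} Z.~Ran, {\em Canonical infinitesimal deformations},
arXiv:math/9810041.

\bibitem[Sch]{sch} M.~Schlessinger, {\em Functors of Artin rings}, Trans. Amer.
Math. Soc. {\bf 130} (1968), 208--222.

\bibitem[SGA1]{sga} A.~Grothendieck, {\em Rev\^etements \'etales et groupe
fondamental}, Lecture Notes in Math. {\bf 224}, Springer, 1971.

\bibitem[Y]{y} A.~Yekutieli, {\em An averaging process for unipotent group
actions}, arXiv:math/0505170.

\end{thebibliography}

\end{document}
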